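\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Sopt}{S_h^{\rm opt}}
\newcommand{\aopt}{\alpha_{\rm opt}}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\nout}{n_{\rm out}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Approaching the fully optimal sensitivity of signal-recycled interferometers\\ with a finite number of filter cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A detuned signal-recycled gravitational-wave interferometer makes the best use of squeezed vacuum when both the squeeze angle and the homodyne phase depend on frequency. Buonanno and Chen showed that filter cavities cannot produce the required angles exactly, and proposed a two-filter scheme that is nearly optimal below the optical resonance. In this paper we determine how closely the optimum can be approached at all frequencies with a given number of cavities. We construct explicit schemes with $N=2n+2$ filters whose noise spectrum is everywhere within a factor $1+4Q^{N-1}$ of the optimum. Here $Q<1$ is the elliptic nome fixed by the ratio of detuning to bandwidth; it does not depend on the optical power or the squeeze factor. We then prove that this rate cannot be improved by any arrangement of squeezers of the same strength, passive input optics, passive or active output optics, and homodyne detectors. The number of cavities needed for a fractional excess noise $\eta$ is therefore $\ln(1/\eta)/\ln(1/Q)+O(1)$. For the broadband configuration of Buonanno and Chen, the worst-case excess is at least $55\%$ in the existing two-filter schemes, and is $1.4\%$ with four filters and $0.031\%$ with six. These results assume a lossless interferometer and the short-cavity approximation. We also bound the effect of filter losses.
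\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Squeezed vacuum, proposed for laser-interferometer gravitational-wave (GW) detectors by Caves~\cite{Caves}, is now injected into LIGO with a frequency dependent (FD) squeeze angle~\cite{LIGOFD}. The method goes back to Kimble, Levin, Matsko, Thorne and Vyatchanin (KLMTV)~\cite{KLMTV}. They showed that detuned Fabry-Perot cavities can supply both FD squeezing and the FD homodyne detection of Vyatchanin and collaborators~\cite{VZ}. Purdue and Chen~\cite{PC} found all the rotations that such filters produce exactly. KLMTV also asked (in their footnote~7) what accuracy can be reached with what number of cavities.

This question matters for detuned signal-recycled (SR) interferometers. Harms et al.~\cite{Harms} combined two input filters with ordinary homodyne detection. Buonanno and Chen (BC)~\cite{BC} combined ordinary squeezing with two output filters. BC also obtained the fully optimal noise spectrum $\Sopt$ in closed form. They showed that their scheme is close to it at low frequencies, and that KLMTV filters cannot realize it. Both two-filter schemes fall well short of $\Sopt$ in some part of the spectrum.

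Later work has confirmed that $\Sopt$ is the right benchmark. Miao et al.~\cite{Miao17} showed that optimal FD homodyne detection lies within a factor of two of the quantum Cram\'er-Rao bound. Gardner et al.~\cite{Gardner} showed that, for a pure Gaussian state, it attains the Holevo bound when the two phases of the signal are weighted equally. Ding et al.~\cite{Ding26} obtained the Holevo bound of lossy tuned detectors, together with a narrowband readout that attains it. These works identify the best measurement at each frequency. They do not give a finite apparatus that performs it over a band in a detuned interferometer. In design studies, rotations that filters cannot produce exactly are fitted numerically~\cite{DKM}, and particular filter topologies are compared with one another~\cite{Jones,Ding25}. We know of no earlier all-frequency guarantee for approaching $\Sopt$, and of no lower bound on the number of cavities needed.

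This paper has three parts. In the first, we construct a scheme with $n$ input and $n+2$ output filters for every $n$, and obtain its noise spectrum exactly. Its excess over $\Sopt$ falls exponentially with $n$, uniformly in frequency. The approximation theory behind this part is known. The squeeze angle we use is the best unimodular rational approximant of a square root, found by Gawlik and Nakatsukasa~\cite{GN} from Zolotarev's classical solution~\cite{Akhiezer}. We rederive it in a form that gives the filter parameters directly.

In the second part we prove a converse. One might hope to save cavities by using entangled auxiliary beams~\cite{Ma}, coupled cavities, output amplifiers or several detectors. We show that none of these improves the exponential rate. The minimum number of cavities is thereby fixed up to an additive constant.

In the third part we apply the results to the two SR configurations of BC, and bound the effect of filter losses.

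The paper is arranged as follows. Section~\ref{sec2} reviews SR interferometers and KLMTV filters. Section~\ref{sec3} gives the construction, whose performance is Eq.~\eqref{upper}. Section~\ref{sec4} proves the lower bound~\eqref{lower} and the cavity count~\eqref{count}. Section~\ref{sec5} contains the applications, and Sec.~\ref{sec6} our conclusions. Two technical proofs are in the appendices.

\section{Signal-recycled interferometers with frequency dependent input-output optics}
\label{sec2}

\subsection{Input-output relation and the fully optimal spectrum}
\label{sec2.1}

We follow the notation of BC. The SR optical resonance has detuning $\lambda$ and bandwidth $\epsilon$, the parameter $\iota_c$ is proportional to the circulating power, and $\Omega$ is the GW sideband frequency. We take $\lambda,\epsilon,\iota_c>0$; the case $\lambda<0$ is treated in the same way, with the sign of the squeeze angle reversed. We abbreviate
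\beq
x=\Omega^2,\qquad \lambda+i\epsilon=\rho\,e^{i\alpha_0},\qquad w=(\lambda+i\epsilon)^2 .
\eeq
In the short-arm approximation, a lossless interferometer relates its output quadratures $b=(b_1,b_2)^T$ to its input quadratures $a$ and the strain $h$ by~\cite{BC5,BC}
\beq
b=\frac1M\left[C\,a+2\Omega\sqrt{\epsilon\iota_c}
\begin{pmatrix}-\lambda\\ \epsilon-i\Omega\end{pmatrix}\frac{h}{h_{\rm SQL}}\right],
\eeq
where $h_{\rm SQL}$ is the free-mass standard quantum limit, and
\begin{align}
M&=[\lambda^2-(\Omega+i\epsilon)^2]\,\Omega^2-\lambda\iota_c\,,\nonumber\\
C_{11}&=C_{22}=x(x-\lambda^2+\epsilon^2)+\lambda\iota_c\,,\nonumber\\
C_{12}&=-2\epsilon\lambda x\,,\qquad C_{21}=2\epsilon\lambda x-2\epsilon\iota_c\,.
\end{align}
The polynomial $M$ has no real zero. Direct multiplication gives $\det C=|M|^2$ and $Cv=M^*(-\lambda,\epsilon-i\Omega)^T$, where $v=(\lambda,\epsilon+i\Omega)^T$. The signal can therefore be referred to the input:
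\beq
\label{inout}
b=\frac{C}{M}\,(a+g\,v\,h),\qquad g=\frac{2\Omega\sqrt{\epsilon\iota_c}}{M^*h_{\rm SQL}}\,.
\eeq

Let the input quadrature $a_1\cos\alpha+a_2\sin\alpha$ be squeezed to spectral density $e^{-2r}$, and let $b_1\sin\zeta+b_2\cos\zeta$ be detected. The stretched quadrature is absent from the record if
\beq
\label{cancel}
(\sin\zeta,\ \cos\zeta)\,C\ \propto\ (\cos\alpha,\ \sin\alpha)\,.
\eeq
In that case $S_h=e^{-2r}/|g\,(v_1\cos\alpha+v_2\sin\alpha)|^2$. Define
\beq
v_\pm=v_1\pm iv_2=\lambda\mp\Omega\pm i\epsilon\,,\qquad v_+v_-^*=w-x\,.
\eeq
Since $v_1\cos\alpha+v_2\sin\alpha=(e^{-i\alpha}v_++e^{i\alpha}v_-)/2$, the best squeeze angle and the fully optimal spectrum are
\beq
\label{opt}
\aopt=\tfrac12\arg(w-x),\qquad
\Sopt=\frac{4e^{-2r}}{|g|^2(|v_+|+|v_-|)^2}\,,
\eeq
as found by BC. For any other angle $\alpha=\aopt+\delta$,
\beq
\label{ratio}
\frac{S_h}{\Sopt}=\frac1{1-\kappa\sin^2\delta}\,,\qquad
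\kappa=\frac{4|v_+||v_-|}{(|v_+|+|v_-|)^2}\,.
\eeq
We can also write $\kappa=2|w-x|/(\rho^2+x+|w-x|)$. Since $|w-x|\ge\im[e^{-i\alpha_0}(w-x)]=(\rho^2+x)\epsilon/\rho$, we have
\beq
\kappa_0\equiv\frac{2\epsilon}{\rho+\epsilon}\le\kappa\le1\,.
\eeq
The value $\kappa=1$ is reached at $\Omega=0$ and as $\Omega\to\infty$. Between these limits $\aopt$ increases monotonically from $\alpha_0$ to $\pi/2$.

We fix a band $\Omega_1\le\Omega\le\Omega_2$, with $0\le\Omega_1<\Omega_2\le\infty$, and rate a scheme by its worst-case \emph{excess noise},
\beq
\eta=\sup_{\rm band}\frac{S_h}{\Sopt}-1\,.
\eeq
A scheme with excess $\eta$ retains at least a fraction $1/(1+\eta)$ of the optimal squared signal-to-noise ratio, for every waveform in the band. By the \emph{full band} we mean $0\le\Omega\le\infty$.

\subsection{Ideal KLMTV filters}
\label{sec2.2}

In the short-filter approximation, a lossless filter with complex resonant frequency $\Omega_J=\omega_J-i\gamma_J$ multiplies the sideband at $\Omega$ by
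\beq
\label{f0}
f_0(\Omega)=\frac{\gamma_J+i(\Omega-\omega_J)}{\gamma_J-i(\Omega-\omega_J)}\,.
\eeq
Up to an overall phase, it rotates the quadratures by $\frac12\arg[f_0(\Omega)f_0(-\Omega)]=\arg(x-\Omega_J^{*2})$, modulo $\pi$.

Factoring a polynomial then gives the result of Purdue and Chen~\cite{PC}. Let $P(x)$ be a complex polynomial of degree $n$ with no root on $x\ge0$, and let $\bar P$ have the conjugate coefficients. The rotation $\arg P(\Omega^2)$ is produced by $n$ filters and a constant rotation. The filter frequencies are the roots of
\beq
\label{chareq}
\bar P(\Omega_J^2)=0\,,\qquad \im\Omega_J<0\,.
\eeq
The factor $1/2$ in $\aopt$ is what prevents an exact realization of the optimum.

\section{Schemes with both input and output filters}
\label{sec3}

\subsection{The input filters}
\label{sec3.1}

Let $\aopt$ run from $\alpha_m-\Theta/2$ to $\alpha_m+\Theta/2$ across the band, so that $0<\Theta<\pi/2$. We set
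\beq
\phi=2(\aopt-\alpha_m),\qquad W(x)=e^{-2i\alpha_m}(w-x).
\eeq
For real $x$ we have $W=|W|e^{i\phi}$, and in the band $|\phi|\le\Theta$. Both $W$ and $U=(W+\bar W)/2$ are linear in $x$.

Choose positive numbers $c_1,\dots,c_n$, and denote their elementary symmetric polynomials by $s_0=1,s_1,\dots,s_n$. We take the squeeze angle to be $\alpha=\arg P_n$, with
\beq
\label{Pn}
P_n(x)=e^{i\alpha_m}\sum_{l=0}^n s_l\,U^{n-l}\,W^{\lceil l/2\rceil}\,\bar W^{\lfloor l/2\rfloor}.
\eeq
To evaluate this angle, put $\Pi_\pm=\prod_j(\cos\phi\pm c_j)$. The terms of even $l$ in the sum add up to $|W|^n(\Pi_++\Pi_-)/2$. Those of odd $l$ add up to $|W|^ne^{i\phi}(\Pi_+-\Pi_-)/2$. Hence
\beq
\label{Pnphi}
P_n=e^{i\aopt}|W|^n\left[\Pi_+\cos\frac\phi2-i\,\Pi_-\sin\frac\phi2\right].
\eeq

For all $x\ge0$, including the limit $x\to\infty$, we have $|\phi|<\pi$. The real part of the bracket can then vanish only at $\cos\phi=-c_j$, and there the imaginary part does not vanish. So $P_n$ has degree exactly $n$ and no root on $x\ge0$, and $n$ filters realize it. Its deviation from the optimal angle obeys
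\beq
\label{tandelta}
\tan\delta=-\tan\frac\phi2\,\prod_{j=1}^n\frac{\cos\phi-c_j}{\cos\phi+c_j}\,.
\eeq

\subsection{The output filters}
\label{sec3.2}

Equation~\eqref{cancel} is satisfied by $(\sin\zeta,\cos\zeta)\propto(u_1,u_2)$, where
\begin{align}
u_1&=C_{22}\re P_n-C_{21}\im P_n\,,\nonumber\\
u_2&=-C_{12}\re P_n+C_{11}\im P_n\,.
\end{align}
The combination $O_n=u_1+iu_2$ is the polynomial
\beq
\label{On}
O_n(x)=\left[x(x-w^*)+(\lambda-i\epsilon)\iota_c\right]P_n+i\epsilon\iota_c\bar P_n\,.
\eeq
It has degree $n+2$. It has no root on $x\ge0$, because $C$ is invertible there. Since $\zeta=\arg(i\bar O_n)$, the readout is realized by $n+2$ filters, with $O_n(\Omega_J^2)=0$ and $\im\Omega_J<0$. For $n=0$ this is the characteristic equation of the BC scheme.

The stretched quadrature is thus cancelled exactly for every $n$, although $\alpha$ is only approximately optimal. For this reason the error $\delta$ is not magnified by the input squeezing or by the ponderomotive squeezing.

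\subsection{Choice of parameters and noise spectral density}
\label{sec3.3}

Let $K$ and $K'$ be the complete elliptic integrals of modulus $k=\sin\Theta$ and $k'=\cos\Theta$, and let $Q$ be the nome. We choose
\beq
\label{nodes}
c_j=\dn\!\left(\frac{2jK}{2n+1},k\right),\qquad Q=e^{-\pi K'/K}.
\eeq
Let $k_n$ be the modulus whose nome is $Q^{2n+1}$, and $K_n$ its complete integral. We parametrize the band by $\sin\phi=k\sn(u,k)$, with $-K\le u\le K$. In Appendix~\ref{appa} we show that Eq.~\eqref{tandelta} becomes
\beq
\label{sin2delta}
\sin2\delta=-k_n\sn\!\left(\frac{(2n+1)K_n}{K}\,u,\ k_n\right),\quad |\delta|<\frac\pi4\,.
\eeq
With $z=e^{2i\phi}$, the function $e^{2i(\alpha-\alpha_m)}$ is the approximant of $\sqrt z$ in Theorem~2.1 of Ref.~\cite{GN}.

Equations~\eqref{ratio} and \eqref{sin2delta} give the noise spectrum exactly. The deviation $\delta$ takes the extreme values $\pm\delta_n$, where $\sin2\delta_n=k_n$, alternately at $2n+2$ frequencies that include the band edges. It vanishes at $2n+1$ frequencies in between, and at those the scheme is fully optimal.

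Since $\kappa\le1$, we obtain our first main result. \emph{With $n$ input and $n+2$ output filters, at every frequency in the band and for every $\iota_c$ and $r$,}
\beq
\label{upper}
\frac{S_h}{\Sopt}\le1+\eta_n\,,\qquad \eta_n\equiv\tan^2\delta_n\le4Q^{2n+1}.
\eeq
The bound on $\eta_n$ is half of the two-sided estimate
\beq
\label{etabounds}
\frac{4Q^{2n+1}}{(1+Q^{4n+2})^4}\le\eta_n\le4Q^{2n+1},
\eeq
which is also proved in Appendix~\ref{appa}.

\subsection{The full band and the four-filter scheme}
\label{sec3.4}

For the full band,
\beq
\alpha_m=\frac\pi4+\frac{\alpha_0}2\,,\qquad k=\frac\lambda\rho\,,\qquad k'=\frac\epsilon\rho\,.
\eeq
The excess noise is then exactly $\eta_n$, because $\kappa=1$ at the edges. The input filters all have $|\Omega_J|=\rho$ and $\gamma_J>\epsilon$ (Appendix~\ref{appb}). None of them is narrower than the interferometer's own optical resonance.

For $n=1$ the parameters are algebraic. The number $c_1=\dn(2K/3)$ also equals $\dn(4K/3)$. The duplication formula for $\dn$ then shows that it is the root in $(0,1)$ of
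\beq
\label{quartic}
\frac{c_1^3(c_1+2)}{1+2c_1}=k'^2\,.
\eeq
The polynomial $P_1$ is proportional to $(1+2c_1)W+\bar W$. By Eq.~\eqref{circle}, the single input filter has
\beq
\label{onefilter}
\Omega_J=\rho\,e^{-i\theta},\qquad \tan\theta=\left(1+\frac1{c_1}\right)\frac\epsilon\lambda\,.
\eeq
The squeeze angle tends to $\pi/2+\delta_1$ at high frequencies. Evaluating Eq.~\eqref{tandelta} at a band edge gives
\beq
\eta_1=\frac{1-k'}{1+k'}\left(\frac{c_1-k'}{c_1+k'}\right)^2 .
\eeq

\section{Lower bound for general input-output networks}
\label{sec4}

\subsection{The class of networks}
\label{sec4.1}

We now allow any finite number $p$ of optical channels, processed in four steps.
\begin{enumerate}
\item Each channel starts in an independent squeezed vacuum, with squeeze factor between $0$ and $r$. We assume $r>0$.
\item The channels cross a passive, linear, time-invariant network with $\nin$ cavity modes.
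\item Channel 1 is reflected by the interferometer, Eq.~\eqref{inout}. The other channels bypass it.
\item The channels cross a linear, time-invariant network with $\nout$ modes, which may be active. One quadrature of each output is measured. The records are combined with arbitrary FD weights to estimate $h$.
\end{enumerate}
As in Sec.~\ref{sec2.2}, a mode is a single resonance, described by two quadrature variables.

Losses in the two networks are included: a loss port is a channel with vacuum input whose record receives zero weight. Entangled beams are obtained by mixing two squeezed channels. In the scheme of Ref.~\cite{Ma}, the resonance seen by the idler counts as one mode. We exclude optical feedback around the interferometer (see, e.g., Ref.~\cite{Yasir}), which changes the detector itself.

Our second main result is the following. \emph{Every network in this class has $S_h\ge\Sopt$, and its excess noise obeys}
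\beq
\label{lower}
\eta\ge\max\left\{\kappa_r\sin^2\delta_{\nin},\ \ \kappa_0\sin^2\delta_{\nout+2}\right\},
\eeq
\emph{where $\delta_n$ is defined in Sec.~\ref{sec3.3} and}
\beq
\frac1{\kappa_r}=\frac1{\kappa_0}+\frac1{e^{2r}-1}\,.
\eeq
For the proof, we describe the squeezed directions and the measured directions by two unitary matrices. We show that one element of each must be close to $e^{2i\aopt}$, and that these elements are rational functions of low degree.

\subsection{Squeezed and measured directions}
\label{sec4.2}

Consider the fields between steps 2 and 3. Collect their quadratures in $p$-vectors $\mathbf a_1,\mathbf a_2$, and set $A_\pm=(\mathbf a_1\pm i\mathbf a_2)/\sqrt2$. Then $A_+$ annihilates photons at $+\Omega$, and $A_-$ creates photons at $-\Omega$. By Eq.~\eqref{inout}, the GW adds $g\,v_\pm h/\sqrt2$ to the first component of $A_\pm$.

\emph{Measured directions.} The records have the form $y=G_+A_++G_-A_-$, with $p\times p$ matrices $G_\pm(\Omega)$. They commute with one another, so
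\beq
G_+G_+^\dagger=G_-G_-^\dagger\,.
\eeq
The records are half of a canonical set of variables, so $(G_+\ G_-)$ has rank $p$. It follows that $G_\pm$ are invertible and that $H=G_+^{-1}G_-$ is unitary.\footnote{We disregard the finitely many real frequencies at which $G_\pm$ may have poles. The unitary rational matrix $H$ is regular there.}

Any linear combination of the records can therefore be normalized to
\beq
\frac{e_+^TA_++e_-^TA_-}{\sqrt2}\,,\qquad e_-=B^{\rm out}e_+\,,
\eeq
with unit vectors $e_\pm$ and $B^{\rm out}=H^T$. Its signal content is $gh\,(e_{+,1}v_++e_{-,1}v_-)/2$. We choose the common phase of $e_\pm$ so that
\beq
\label{sigma}
\sigma\equiv\frac{e_{+,1}v_++e_{-,1}v_-}{|v_+|+|v_-|}
\eeq
is real and positive. Clearly $\sigma\le1$.

\emph{Squeezed directions.} The passive network acts as $A_+=V(\Omega)\tilde A_+$ and $A_-=V^*(-\Omega)\tilde A_-$, with $V$ unitary. We absorb constant phases into $V$ so that the source quadratures $\tilde{\mathbf a}_1$ are the squeezed ones. Their spectral densities are at least $e^{-2r}$, and those of $\tilde{\mathbf a}_2$ are at least $1$.

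Put $\tilde e_+=V^T(\Omega)e_+$ and $\tilde e_-=V^\dagger(-\Omega)e_-$. The estimator contains $\tilde{\mathbf a}_1$ and $\tilde{\mathbf a}_2$ with coefficients $(\tilde e_++\tilde e_-)/2$ and $i(\tilde e_+-\tilde e_-)/2$. Its noise is therefore at least
\beq
\frac{e^{-2r}}4|\tilde e_++\tilde e_-|^2+\frac14|\tilde e_+-\tilde e_-|^2=e^{-2r}+\frac{1-e^{-2r}}4\,d^2 ,
\eeq
where
\beq
d=|e_--B^{\rm in}e_+|\,,\qquad B^{\rm in}=V(-\Omega)V^T(\Omega)\,.
\eeq
We divide by the signal power and use $\sigma^{-2}\ge1+2(1-\sigma)$, obtaining
\beq
\label{pointwise}
\frac{S_h}{\Sopt}-1\ge2(1-\sigma)+\frac{e^{2r}-1}4\,d^2 .
\eeq
In particular, $S_h\ge\Sopt$ throughout the class.

\subsection{Conditions for nearly optimal performance}
\label{sec4.3}

The signal is largest for $e_\pm^0=(v_\pm^*/|v_\pm|)\,(1,0,\dots,0)^T$. Let $d_\pm=|e_\pm-e^0_\pm|$ and $p_\pm=|v_\pm|/(|v_+|+|v_-|)$. Then $p_++p_-=1$ and $4p_+p_-=\kappa$. The real part of Eq.~\eqref{sigma} and the Cauchy-Schwarz inequality give
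\beq
\label{sigbound}
2(1-\sigma)=p_+d_+^2+p_-d_-^2\ge\frac\kappa4\,(d_++d_-)^2 .
\eeq

For a complex number $\beta$, define
\beq
\Delta[\beta]=\tfrac12\left(1-\re[\beta\,e^{-2i\aopt}]\right).
\eeq
Any unitary matrix $B$ satisfies $|Be_+^0-e_-^0|^2=4\Delta[B_{11}]$. The triangle inequality therefore yields
\begin{align}
4\Delta[B^{\rm out}_{11}]&\le(d_++d_-)^2 ,\nonumber\\
4\Delta[B^{\rm in}_{11}]&\le(d_++d_-+d)^2 .
\end{align}
A second use of the Cauchy-Schwarz inequality gives
\beq
\kappa_0(d_++d_-)^2+(e^{2r}-1)\,d^2\ge\kappa_r(d_++d_-+d)^2 .
\eeq
Inserting these relations and Eq.~\eqref{sigbound} into Eq.~\eqref{pointwise}, we find
\beq
\label{reduction}
\frac{S_h}{\Sopt}-1\ge\max\left\{\kappa_r\Delta[B_{11}^{\rm in}],\ \kappa_0\Delta[B_{11}^{\rm out}]\right\}.
\eeq

\subsection{Frequency dependence allowed by a finite number of modes}
\label{sec4.4}

We say that a rational function has degree at most $\nu$ if both its numerator and its denominator do. An even rational function of degree at most $2\nu$ in $\Omega$ has degree at most $\nu$ in $x$.

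\emph{Input network.} The elements of $V$ have degree at most $\nin$ in $\Omega$, with a common denominator. The element
\beq
B_{11}^{\rm in}=\sum_jV_{1j}(-\Omega)V_{1j}(\Omega)
\eeq
is even in $\Omega$. It thus has degree at most $\nin$ in $x$.

\emph{Output network.} The interferometer has four state variables, two optical and two mechanical. (Equivalently, the elements of $C/M$ and its determinant $M^*/M$ share the quartic denominator $M$.) Steps 3 and 4 together therefore have $2\nout+4$ state variables, and
\beq
G_\pm=\mathsf D_\pm+\mathsf C\,(\Omega-\mathsf A)^{-1}\mathsf B_\pm\,,
\eeq
with constant matrices and $\mathsf A$ of that size. The direct transmission at $\Omega\to\infty$ is also canonical, so $\mathsf D_+$ is invertible. Solving the equations $y=0$ for $A_+=-HA_-$ gives
\begin{align}
H={}&\mathsf D_+^{-1}\mathsf D_-+\mathsf D_+^{-1}\mathsf C\,(\Omega-\mathsf A+\mathsf B_+\mathsf D_+^{-1}\mathsf C)^{-1}\nonumber\\
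&\qquad\qquad\times(\mathsf B_--\mathsf B_+\mathsf D_+^{-1}\mathsf D_-)\,.
\end{align}
Each element of $H$ thus has degree at most $2\nout+4$ in $\Omega$.

The records are real in the time domain, so $G_-(\Omega)=G_+^*(-\Omega)$. Hence $H(-\Omega)=[H^{-1}(\Omega)]^*=H^T(\Omega)$. It follows that $B_{11}^{\rm out}$ is even, and has degree at most $\nout+2$ in $x$.

\emph{Approximation bound.} Both elements have modulus at most one. We now show that any rational $\beta(x)$ of degree at most $\nu$, with $|\beta|\le1$ in the band, satisfies
\beq
\label{alternation}
\sup_{\rm band}\Delta[\beta]\ge\sin^2\delta_\nu\,.
\eeq
The optimality theorem of Ref.~\cite{GN} assumes $|\beta|=1$, which need not hold when there are several channels. We use instead the classical alternation argument of de la Vall\'ee Poussin, applied to
\beq
R_\beta(x)=\re[\beta(x)(w^*-x)]=|w-x|\,(1-2\Delta[\beta])\,.
\eeq
This is a real polynomial of degree at most $2\nu+1$, divided by a polynomial of degree at most $2\nu$ that is positive in the band. The scheme of Sec.~\ref{sec3} corresponds to $\beta_*=P_\nu/\bar P_\nu$, for which $\Delta[\beta_*]=\sin^2\delta$.

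Suppose that Eq.~\eqref{alternation} fails. Then $R_\beta-R_{\beta_*}>0$ at the $2\nu+2$ points where $|\delta|=\delta_\nu$. (If the last point is $x=\infty$, we replace it by a sufficiently large finite $x$.) Between any two neighboring points, $\delta$ has a zero. At that zero $R_\beta-R_{\beta_*}\le0$, because $\Delta[\beta]\ge0$.

The numerator of $R_\beta-R_{\beta_*}$ therefore has at least two roots, counted with multiplicity, in each of $2\nu+1$ disjoint intervals. But it is a nonzero polynomial of degree at most $4\nu+1$. This contradiction proves Eq.~\eqref{alternation}, and with Eq.~\eqref{reduction} it proves Eq.~\eqref{lower}.

\subsection{The minimum number of cavities}
\label{sec4.5}

Since $\delta_n>0$, no network in the class attains $\Sopt$ over a band. Let $N(\eta)$ be the smallest value of $\nin+\nout$ for which an excess noise of at most $\eta$ is possible, with $0<\eta<1$.

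Equation~\eqref{etabounds} gives $\sin^2\delta_n\ge\eta_n/2\ge Q^{2n+1}/8$. By Eq.~\eqref{lower}, both $2\nin+1$ and $2\nout+5$ must then be at least $\ln(\kappa_r/8\eta)/\ln(1/Q)$. On the other hand, by Eq.~\eqref{upper} it suffices to take the smallest $n$ with $4Q^{2n+1}\le\eta$. We conclude that
\beq
\label{count}
\frac{\ln(\kappa_r/8\eta)}{\ln(1/Q)}-3\ \le\ N(\eta)\ \le\ \frac{\ln(4/\eta)}{\ln(1/Q)}+3\,.
\eeq
The two sides differ by a constant independent of $\eta$. For the full band and $\lambda\gg\epsilon$, we have $\ln(1/Q)\simeq\pi^2/[2\ln(4\lambda/\epsilon)]$. The cost thus grows only logarithmically with the quality factor of the optical resonance.

\section{Applications to broadband and narrowband configurations}
\label{sec5}

We use the two configurations of Fig.~1 of BC, with $e^{2r}=10$ and $\iota_c=(2\pi\times100\,{\rm Hz})^3$. All numbers below are evaluations of the formulas in this paper.

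\subsection{Ideal filters}
\label{sec5.1}

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{Broadband} & \multicolumn{2}{c}{Narrowband}\\
$n$ & Filters & $\eta_n$ & Bound & $\eta_n$ & Bound\\
\hline
0 & 2 & 0.553 & 0.15 & 0.920 & 0.037\\
1 & 4 & 0.0138 & 0.0057 & 0.155 & 0.010\\
2 & 6 & $3.1\times10^{-4}$ & $1.3\times10^{-4}$ & 0.018 & 0.0013\\
3 & 8 & $7.2\times10^{-6}$ & $3.0\times10^{-6}$ & 0.0021 & $1.6\times10^{-4}$\\
\end{tabular}
\end{ruledtabular}
\caption{Full-band excess noise $\eta_n$ of our schemes, and the lower bound $\kappa_r\sin^2\delta_n$ (rounded down) for any network with $n$ input modes. Broadband: $\lambda=2\pi\times234.07$\,Hz, $\epsilon=2\pi\times70.36$\,Hz, $Q=0.1510$, $\kappa_r=0.426$. Narrowband: $\lambda=2\pi\times601.43$\,Hz, $\epsilon=2\pi\times25$\,Hz, $Q=0.3394$, $\kappa_r=0.079$.\label{tab}}
\end{table}

We first evaluate the two existing schemes over the full band. In the BC scheme $\alpha$ is constant, so it misses $\aopt$ by at least $\Theta/2$ at one of the edges, where $\kappa=1$. Hence
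\beq
\eta_{\rm BC}\ge\eta_0=\frac{\rho-\epsilon}{\rho+\epsilon}\,.
\eeq
The choice $\alpha=\alpha_0$, which is best at low frequencies, has excess $\lambda^2/\epsilon^2$ at high frequencies.

In the Harms et al.\ scheme $t=\tan\zeta$ is constant. Put $t_0=\epsilon/\lambda$ and $t_1^2=1+2t_0^2$. By Eqs.~\eqref{cancel} and \eqref{ratio}, the excess is $t^2$ as $\Omega\to\infty$, and $(t_1^2-t_0t)^2/(t-t_0)^2$ at $\Omega=0$. The second expression exceeds $t_1^2$ whenever $|t|<t_1$, so
\beq
\eta_{\rm H}\ge1+2\epsilon^2/\lambda^2 .
\eeq
For the broadband configuration these two bounds are $55\%$ and $118\%$.

Table~\ref{tab} shows the performance of our schemes. In the broadband case four filters reduce the excess to $1.4\%$, and each further pair divides it by about $44$. Equation~\eqref{quartic} gives $c_1=0.3957$. By Eqs.~\eqref{onefilter} and \eqref{On}, the four filters have $\Omega_J/(2\pi\,{\rm Hz})$ equal to
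\begin{align}
\text{input:}\quad&167.7-177.8\,i\,,\nonumber\\
\text{output:}\quad&{-167.5}-175.0\,i\,,\quad 226.1-76.8\,i\,,\nonumber\\
&{-64.3}-21.8\,i\,.
\label{four}
\end{align}

For this configuration the number of input filters is exactly minimal. Indeed, for every $n\ge1$, Eq.~\eqref{etabounds} gives
\beq
\frac{\kappa_r\sin^2\delta_{n-1}}{\eta_n}\ge\frac{\kappa_r}{Q^2(1+Q^2)^4(1+\eta_0)}>10\,.
\eeq
Any network with fewer than $n$ input modes thus has more than ten times the excess noise of our $n$th scheme, however elaborate its readout.

\subsection{Filters with loss}
\label{sec5.2}

A filter of length $L_f$ and round-trip loss $T_e$ has the loss rate $\Gamma=T_ec/4L_f$. Its reflectivity is~\cite{BC}
\beq
f(\Omega)=\frac{\gamma_J-\Gamma+i(\Omega-\omega_J)}{\gamma_J+\Gamma-i(\Omega-\omega_J)}\,.
\eeq
Subtracting Eq.~\eqref{f0} gives $|f-f_0|\le2\gamma_J\Gamma/[\gamma_J^2+(\Omega-\omega_J)^2]$. For each of the two filter chains we define
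\beq
\mathcal E=\max_\pm\sum_J\frac{4\gamma_J\Gamma}{\gamma_J^2+(\pm\Omega-\omega_J)^2}\,.
\eeq
The transfer matrix of a chain is diagonal in the sideband basis. It has norm at most one, and differs from the lossless matrix by at most $\mathcal E/2$ in norm. The vacuum noise that the chain admits has spectral density at most $\mathcal E$.

The singular values of $C/M$ are $e^{\pm q}$, where $\sinh q=\epsilon\iota_c/|M|\le\iota_c/2\Omega^3$~\cite{BC}. Put
\beq
\mathcal L=\tfrac12\left(\mathcal E_{\rm in}+e^{2q}\mathcal E_{\rm out}\right).
\eeq
We rescale the record so that, without losses, the coefficient of $a$ is a unit vector. The scale factor is at most $e^q$. Output losses then change this vector by at most $e^{2q}\mathcal E_{\rm out}/2\le\mathcal L$. The coefficients of the squeezed and stretched quadratures, ideally $(1,0)$ up to a phase, change by at most $\mathcal L$ in norm. The noise is therefore at most
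\beq
(1+\mathcal L)^2(e^{-2r}+\mathcal E_{\rm in})+e^{2r}\mathcal L^2+e^{2q}\mathcal E_{\rm out}\,.
\eeq
Because $|v|\le(|v_+|+|v_-|)/\sqrt2$, the signal amplitude is at least $\cos\delta_n-\sqrt2\,\mathcal L$ times the optimal one. When this number is positive,
\beq
\label{lossy}
\frac{S_h}{\Sopt}\le\frac{(1+\mathcal L)^2(1+2e^{2r}\mathcal L)+e^{4r}\mathcal L^2}{(\cos\delta_n-\sqrt2\,\mathcal L)^2}\,.
\eeq
Here $\Sopt$ is still the \emph{lossless} optimum, and we have not expanded in the loss.

As an example, take the filters~\eqref{four} with $L_f=4$\,km and $T_e=20$\,ppm, as BC did for third-generation interferometers. Above $150$\,Hz we have $\mathcal E_{\rm in}<0.0014$, $\mathcal E_{\rm out}<0.0052$ and $e^{2q}<1.345$. Thus $\mathcal L<0.0042$, and
\beq
S_h<1.13\,\Sopt\qquad\text{at all frequencies above 150\,Hz.}
\eeq
The BC scheme cannot stay below $1.30\,\Sopt$ on this range even with lossless filters. By Eq.~\eqref{ratio}, it would need $1.06<\alpha<2.08$ at high frequencies and $-0.19<\alpha<1.06$ at $150$\,Hz, modulo $\pi$.

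Near the optical-spring resonance $e^{2q}$ is large and the bound~\eqref{lossy} is much weaker. Our schemes share this sensitivity to output losses with the BC scheme. We claim no advantage for 30-m filters.

Finally, Appendix~\ref{appb} shows that all filter bandwidths of the full-band schemes exceed a positive constant independent of $n$. Since $q$ is bounded, $\mathcal L=O[(n+1)\Gamma]$ uniformly in frequency. Let $\Gamma\to0$ at fixed interferometer parameters and $r$, and take the smallest $n$ with $Q^{2n+1}\le\Gamma/\epsilon$. Equation~\eqref{lossy} then gives
\beq
\eta=O\!\left(\frac\Gamma\epsilon\,\ln\frac\epsilon\Gamma\right).
\eeq
The excess noise therefore vanishes almost in proportion to the mirror loss, whereas that of the two-filter schemes tends to a nonzero constant.

\section{Conclusions}
\label{sec6}

In the first part of the paper we extended the BC scheme to a family with $n$ input and $n+2$ output filters, given by Eqs.~\eqref{Pn}, \eqref{On} and \eqref{nodes}. Each member cancels the stretched quadrature exactly. Its noise lies within a factor $1+4Q^{2n+1}$ of the fully optimal spectrum on both sides of the optical resonance.

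In the second part we showed that a single squeezer, two chains of ordinary filters and a single homodyne detector already achieve the best possible rate. Entangled beams, multiport networks and output amplifiers can save at most a bounded number of cavities [Eq.~\eqref{count}]. For detuned SR interferometers, this answers the question of KLMTV up to an additive constant. We have not determined that constant. Our parameters minimize the largest error in the squeeze angle, and weighting this error by $\kappa$ could lower the excess noise by a bounded factor.

In the third part we found that four filters bring the broadband configuration within $1.4\%$ of the optimum, and we bounded the degradation caused by filter losses.

The analysis concerns quantum noise in the short-arm and short-filter approximations, and it assumes that the interferometer itself is lossless. Internal losses change the attainable limit~\cite{Miao19} and can favor readouts other than homodyne detection~\cite{Ding26}. The number of cavities needed to approach that limit remains open.

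\appendix

\section{Proof that the squeeze-angle error equioscillates}
\label{appa}

The identity we need is a form of Jacobi's transformation of odd order~\cite{Akhiezer,GN}. We include a short proof. Put $m=2n+1$ and
\beq
t(u,k)=\frac{k\sn u}{1+\dn u}\,.
\eeq
In the band, $t=\tan(\phi/2)$ and $\dn u=\cos\phi$. Equation~\eqref{tandelta} then reads $\tan\delta=-T(u)$, with
\beq
T(u)=t(u,k)\prod_{j=1}^n\frac{\dn u-\dn(2jK/m)}{\dn u+\dn(2jK/m)}\,.
\eeq

The shift $u\to u+2iK'$ preserves $\sn$ and reverses the sign of $\dn$. Since $k^2\sn^2u=1-\dn^2u$, it inverts $t$, and it also inverts each factor in the product. The zeros of $t$ are simple and lie at $2K\mathbb Z+4iK'\mathbb Z$. The function $\dn$ has order two and periods $2K$ and $4iK'$, so the $j$th factor has simple zeros at $\pm2jK/m$ modulo these periods.

Consequently $T$ has periods $4K$ and $4iK'$, and simple zeros at $(2K/m)\mathbb Z+4iK'\mathbb Z$. Its poles are simple and lie at the same points shifted by $2iK'$.

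The definition of $k_n$ means that $K_n'/K_n=mK'/K$. The function $t(mK_nu/K,k_n)$ therefore has the same periods, zeros and poles as $T$. By Liouville's theorem their ratio is constant. The constant is $\pm1$, since both functions are inverted by the shift $2iK'$. It is $+1$, since both are positive for small $u>0$. Now $|t|<1$ for real argument, and $2t/(1+t^2)=k\sn u$. This proves Eq.~\eqref{sin2delta}.

Next, $\eta_n=\tan^2\delta_n=(1-k_n')/(1+k_n')$. By Landen's transformation, this is the modulus whose nome is $Q^{2m}$. The product formula for the modulus~\cite{Akhiezer} gives
\beq
\eta_n=4Q^m\prod_{j=1}^\infty\left(\frac{1+Q^{4jm}}{1+Q^{(4j-2)m}}\right)^4 .
\eeq
Each factor is less than one, which is the upper bound in Eq.~\eqref{etabounds}. Pairing each numerator with the \emph{next} denominator gives the lower bound.

\section{On the bandwidths of the filters}
\label{appb}

Throughout this appendix we consider the full band.

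\subsection{Input filters}

At $W=0$ and at $\bar W=0$, the sum in Eq.~\eqref{Pn} equals $U^n$ and $(1+2s_1)U^n$, respectively, and does not vanish. At any other complex $x$, Eq.~\eqref{Pnphi} holds with a complex $\phi$, if $|W|$ is read as a square root of $W\bar W$. With $\chi=\cos\phi$, a root of $P_n$ requires
\beq
|1+\chi|\prod_j|\chi+c_j|^2=|1-\chi|\prod_j|\chi-c_j|^2 .
\eeq
Since all $c_j>0$, this forces $\re\chi=0$. Then $z=W/\bar W$ obeys $z+1/z=4\chi^2-2\le-2$, so $z=-\tau$ with $\tau>0$. Using $W=-i(\rho^2e^{i\alpha_0}-xe^{-i\alpha_0})$, we solve for the root:
\beq
\label{circle}
x=\rho^2e^{2i\theta},\qquad \theta=\arg\left(e^{i\alpha_0}-\tau e^{-i\alpha_0}\right).
\eeq
Thus $\alpha_0<\theta<\pi-\alpha_0$. By Eq.~\eqref{chareq}, the filter has $\Omega_J=\rho e^{-i\theta}$, and $\gamma_J=\rho\sin\theta>\epsilon$.

\subsection{Output filters}

The half-line $[0,\infty]$ has a neighborhood in the Riemann sphere on which $\phi$ is analytic, $\re\cos\phi>0$, and $|\tan(\phi/2)|\le\tau_0<1$. This neighborhood does not depend on $n$. On it $|T|\le\tau_0$, so $P_n$ and $\bar P_n$ have no zeros there, and the functions
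\beq
\frac{P_n}{\bar P_n}=e^{2i\aopt}\,\frac{1-iT}{1+iT}
\eeq
are analytic and uniformly bounded. By Cauchy's estimates they are equicontinuous near the half-line, on which their modulus is one.

Let $F(x)$ denote the square bracket in Eq.~\eqref{On}. A root of $O_n$ requires $|P_n/\bar P_n|=\epsilon\iota_c/|F|$. On the half-line $|F|^2=|M|^2+\epsilon^2\iota_c^2$, so $\epsilon\iota_c/|F|$ is bounded by a constant less than one. Hence some fixed neighborhood of $[0,\infty]$ contains no root of any $O_n$. All the $\Omega_J^2$ then lie in one compact subset of the plane, disjoint from $[0,\infty)$. The bandwidths $\gamma_J$ therefore have a positive lower bound that is independent of $n$.

\end{document}
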